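\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=0.85in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Asymptotics for Small Nonlinear Price Impact:\\ a Shorter Proof in the Multidimensional Case}
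\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bayraktar, Cay\'e and Ekren expanded the value function of a multi-asset consumption problem with small nonlinear price impact around its frictionless value. We give a shorter proof of their expansion under the same assumptions. One family of test functions and one inequality yield both viscosity properties of the limit. The first corrector is never truncated, and it is never differentiated in the slow variables. The terminal condition comes from a linear tracking strategy. We also prove a bound on the loss near maturity that the original argument needs but does not derive.
\end{abstract}

\bigskip
\noindent\textbf{Mathematics Subject Classification (2020):} 91G10, 91G80, 35K55, 49L25.

\bigskip
\noindent\textbf{Keywords:} price impact, portfolio choice, corrector equations, perturbed test functions, terminal layer.

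\tableofcontents

\section{Introduction}

An investor who follows Merton's rule rebalances her portfolio at every instant. In a market of limited depth she cannot afford to, because each order pushes the price against her. A common model \cite{A} takes the price move to be a power $\alpha$ of the trading rate, and measurements \cite{ATHL} place $\alpha$ strictly between $0$ and $1$. The resulting portfolio problem has no explicit solution, so one asks how much utility is lost when the impact is small.

For one risky asset the question was answered by Guasoni and Weber \cite{GW} and by Cay\'e, Herdegen and Muhle-Karbe \cite{CHM}. For several assets, Bayraktar, Cay\'e and Ekren \cite{BCE} identified the leading term of the loss through two corrector equations. They use the homogenization method that Soner and Touzi \cite{ST} introduced for proportional costs and that was developed in \cite{PST,MMKS}. We know of no other proof of their theorem. It consists of a remainder estimate with three regimes and of separate arguments for the supersolution property, the subsolution property and the terminal condition. The supersolution argument is the longest. It truncates the first corrector, perturbs the test function to create an extremum, and then takes three successive limits.

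In this article we prove the same theorem with two simplifications. First, we freeze the first corrector at the point where the equation is tested, as in the original method of Evans \cite{E}. Its derivatives in the slow variables then never appear, and the remainder estimate becomes a single inequality. Second, solvency keeps the number of shares bounded, while the corrector grows less than quadratically. Its contribution to the test function therefore tends to zero uniformly, and no truncation is needed. The two viscosity properties then follow from one argument with a sign changed.

We obtain the terminal condition from the dynamic programming principle, by trading towards the frictionless position at a linear rate. This requires a bound on the renormalized loss that is uniform up to a thin layer before maturity. The proof of \cite[Proposition 6.3]{BCE} uses such a bound, on a cylinder reaching maturity, without deriving it. The assumptions give it only away from maturity, and at maturity it fails because unsold shares are worthless (see Remark~\ref{rem:layer}). So as to add no hypothesis, we prove the required bound in the Appendix, with the help of Aronson's heat kernel estimates. That step has no counterpart in the original proof.

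Several ingredients are borrowed. The semilimits are those of Barles and Perthame \cite{BP}. Multiplying the corrector by a factor close to one is a device of \cite{ST,PST,MMKS}, and confining the contact point with the square of the corrector is taken from \cite[Proposition 6.2]{BCE}. Linear trading towards a target is familiar from quadratic costs \cite{GP,MMKS}, and liquidation over a short final interval appears in \cite[Section 7]{BCE}. The last proof of the Appendix adapts the usual passage from a measure estimate to a pointwise bound in Krylov--Safonov theory \cite[Chapter 4]{CC}. No result of \cite{BCE} is used.

Section~\ref{s.model} recalls the model and Section~\ref{s.main} states the theorem. Section~\ref{s.remainder} contains the remainder estimate and Section~\ref{s.proof} the proof of the theorem. The Appendix treats the loss near maturity.

\subsection{Notation}
We write $\R_{++}=(0,\infty)$, $\cD=[0,T)\times\R_{++}\times\R_{++}^d$ and $\cD_T=\{T\}\times\R_{++}\times\R_{++}^d$. Points of these sets are denoted by $x=(t,w,s)$. Subscripts on functions denote derivatives, $h\times s$ is the componentwise product, and $\jx=(1+|\xi|^2)^{1/2}$. The lower and upper semicontinuous envelopes of $V^\e$ are $V^\e_*$ and $V^{\e,*}$. The letter $C$ denotes a positive constant that may change from line to line and does not depend on $\e$.

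\section{The Model}\label{s.model}

\subsection{The Merton Problem Without Friction}
Let $B$ be a $d$-dimensional Brownian motion on a filtered probability space. The interest rate is $r(S)$, and the prices $S$ take values in $\R^d_{++}$ and solve
\[
dS^j=S^j\big(\mu^j(S)\,dt+\sigma^j(S)\cdot dB\big),\qquad 1\leq j\leq d.
\]
Here $r,\mu,\sigma$ are continuous, the maps $s_j\mu^j(s)$ and $s_j\sigma^j(s)$ are Lipschitz, and $\sigma\sigma^\top$ is positive definite. An investor who holds $H$ shares and consumes at rate $c\geq0$ has wealth
\[
dW=\big(r(S)(W-H\cdot S)-c\big)dt+H\cdot dS.
\]
Her utility is $U(c)=c^{1-R}/(1-R)$, with $R>0$ and $R\neq1$. Its conjugate is $\tilde U(y)=\sup_c\{U(c)-cy\}=\frac R{1-R}y^{1-1/R}$. The frictionless value $V^0(t,w,s)$ is the supremum of
\begin{equation}\label{eq:reward}
\E\Big[\int_t^TU(c_{t'})\,dt'+U(c_T)\Big]
\end{equation}
over strategies started from $(w,s)$ with $W\geq0$ and $c_T\leq W_T$.

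Let $\cL^s$ be the generator of $S$. When $h$ shares are held and nothing is consumed, the generator of $X=(t,W,S)$ is
\[
\cL^h\psi=\psi_t+\cL^s\psi+\big(rw+(h\times s)\cdot(\mu-r\mathbf 1)\big)\psi_w+(\psi_{ws}\times s)\cdot\sigma\sigma^\top(h\times s)+\tfrac12|\sigma^\top(h\times s)|^2\psi_{ww}.
\]
As in \cite{BCE}, $V^0$ is taken to solve $\sup_h\cL^hV^0+\tilde U(V^0_w)=0$ with $V^0(T,w,s)=U(w)$. The maximizer is $h^0(x)$, and the optimal consumption rate is $c^0=-\tilde U'(V^0_w)$. The covariance rate of $h^0(X)$ when $h$ shares are held is
\[
c^h(x)=\Sigma\Sigma^\top,\qquad \Sigma=\big(h^0_w(h\times s)^\top+h^0_s\operatorname{diag}(s)\big)\sigma .
\]
We write $c^{h^0}$ and $\cL^{h^0}$ for $c^h$ and $\cL^h$ at $h=h^0(x)$.

\begin{assumption}\label{as:V0}
On $\cD\cup\cD_T$, the functions $V^0,c^0,h^0$ are $\mathcal C^{1,2,2}$, the matrix $c^{h^0}$ is positive, $V^0_w>0$ and $V^0_{ww}<0$. Moreover $h^0_i>0$ for all $i$, and $h^0\cdot s<w$.
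\end{assumption}

Since $\cL^hV^0$ is quadratic in $h$,
\begin{equation}\label{eq:Q}
-\cL^hV^0-\tilde U(V^0_w)=Q\big(x,h-h^0(x)\big),\qquad Q(x,\xi):=-\tfrac12V^0_{ww}(x)\,|\sigma^\top(\xi\times s)|^2 .
\end{equation}
The form $Q(x,\cdot)$ is positive definite and continuous in $x$.

\subsection{The Merton Problem with Price Impact}
Now the investor controls $\theta=\dot H$ and trades at the price $S+f(S,\e\theta)$. Set
\[
G(s,\theta)=\theta\cdot f(s,\theta),\qquad \Phi(s,p)=\sup_\theta\{p\cdot\theta-G(s,\theta)\}.
\]

\begin{assumption}\label{as:f}
The function $f$ is continuous. In $\theta$ it is $\mathcal C^1$, odd and positively homogeneous of degree $\alpha\in(0,1)$, and $G(s,\cdot)$ is strictly convex. The function $\Phi$ is continuous, and $\mathcal C^1$ in $p$.
\end{assumption}

Thus $G$ and $\Phi$ are even and nonnegative, and homogeneous of degrees $1+\alpha$ and $m=1+1/\alpha>2$. Throughout we write
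\[
m^*=\frac1{3m-2},\qquad \delta=\e^{m^*}.
\]
The marked-to-market wealth solves
\begin{equation}\label{eq:W}
dW=\big(r(S)(W-H\cdot S)-\Gamma\big)dt+H\cdot dS,\qquad \Gamma:=c+\e^\alpha G(S,\theta).
\end{equation}
We call $\Gamma$ the \emph{outflow}. A state $(x,h)$ is \emph{solvent} if $h_i\geq0$ for all $i$ and $h\cdot s\leq w$. It is \emph{strictly solvent} if all these inequalities are strict. The value $V^\e(x,h)$ is the supremum of \eqref{eq:reward} over strategies $(c,\theta)$ that keep the state solvent and satisfy $c_T\leq W_T-H_T\cdot S_T$. The Hamilton--Jacobi--Bellman operator is
\[
\cG^\e(\psi)=-\cL^h\psi-\tilde U(\psi_w)-\e^{-1}\psi_w^{1-m}\Phi(s,\psi_h).
\]

\begin{assumption}\label{as:visc}
For each $\e>0$, the function $V^\e$ is a locally bounded, possibly discontinuous, viscosity solution of $\cG^\e(V^\e)=0$ with $V^\e(T,w,s,h)=U(w-h\cdot s)$.
\end{assumption}

No strategy is admissible from an insolvent state, so $V^\e=-\infty$ there. Assumption~\ref{as:visc} is therefore read in the usual way for a state constraint. We use the following three parts of it, where $\psi$ is $\mathcal C^{1,2,2,2}$ with $\psi_w>0$ at the point considered.
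\begin{itemize}
\item $V^\e$ is bounded on compact sets of solvent states with $t\leq T$ and $h\cdot s<w$.
\item $\cG^\e(\psi)\geq0$ at any strictly solvent local minimum of $V^\e_*-\psi$ in $\cD\times\R^d$.
\item $\cG^\e(\psi)\leq0$ at any finite local maximum of $V^{\e,*}-\psi$ in $\cD\times\R^d$.
\end{itemize}

Define the loss and the renormalized loss by
\[
L^\e=V^0-V^\e,\qquad u^\e=L^\e/\delta^2 .
\]

\begin{lemma}\label{lem:basic}
The function $V^\e$ is concave in $(w,h)$. The loss $L^\e$ is nonnegative and nondecreasing in $\e$. For $\kappa>0$,
\begin{equation}\label{eq:scaling}
V^0(t,\kappa w,s)=\kappa^{1-R}V^0(t,w,s),\qquad L^\e(t,\kappa w,s,\kappa h)=\kappa^{1-R}L^{\kappa\e}(t,w,s,h).
\end{equation}
On compact sets of solvent states with $h\cdot s<w$, the loss is bounded uniformly in $\e\leq1$.
\end{lemma}

\begin{proof}
Trading costs fall when two strategies are averaged, or when $\e$ is lowered or set to zero. The saving can be consumed without changing the state process. This gives the first two claims. Multiplying $(W,H,c,\theta)$ by $\kappa$ turns a strategy for impact $\kappa\e$ into one for impact $\e$, which gives \eqref{eq:scaling}. The last claim follows from $L^\e\leq L^1$ and Assumption~\ref{as:visc}.
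\end{proof}

\section{Main Results}\label{s.main}

\subsection{The Corrector Equations}
Inserting $V^0-\delta^2u(x)-\delta^4\varpi\big(x,(h-h^0(x))/\delta\big)$ into $\cG^\e$ leads to the operators\footnote{The mixed term of $E_2$ is the one in the Hamilton--Jacobi--Bellman equation of \cite{BCE} and in the proof of its Proposition 5.1. The displayed definition of $E_2$ there has an index transposed.}
\[
E_1(x,\xi,p,P)=Q(x,\xi)-(V^0_w)^{1-m}\Phi(s,p)+\tfrac12\Tr(c^{h^0}P),\qquad
E_2[\phi]=\cL^{h^0}\phi+\tilde U'(V^0_w)\phi_w .
\]
The first and second corrector equations are
\begin{align}
E_1(x,\xi,\varpi_\xi,\varpi_{\xi\xi})&=a(x)\quad\text{for }\xi\in\R^d,\label{eq:first}\\
-E_2[u]&=a\quad\text{on }\cD,\qquad u=0\quad\text{on }\cD_T.\label{eq:second}
\end{align}

\begin{assumption}\label{as:bound}
For each $x_0\in\cD$, the functions $u^\e$ are bounded near $(x_0,h^0(x_0))$, uniformly for small $\e$.
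\end{assumption}

Let $u^{\e*}=(V^0-V^\e_*)/\delta^2$ and $u^\e_*=(V^0-V^{\e,*})/\delta^2$. For $x\in\cD$ define the semilimits
\[
u^*(x)=\limsup_{\e\downarrow0,\ (x',h')\to(x,h^0(x))}u^{\e*}(x',h'),\qquad
u_*(x)=\liminf_{\e\downarrow0,\ (x',h')\to(x,h^0(x))}u^\e_*(x',h').
\]
They are upper and lower semicontinuous respectively, and $0\leq u_*\leq u^*<\infty$. They are extended to $\cD_T$ by semicontinuity.

\begin{assumption}\label{as:corr}
(i) Equation \eqref{eq:first} has a solution $(a,\varpi)$ with $a\geq0$ continuous. For each $x\in\cD$, the function $\varpi(x,\cdot)$ is nonnegative and $\mathcal C^2$, and
\begin{equation}\label{eq:growth}
\varpi+|\varpi_{\xi\xi}|\leq C(x)\jx^{1+2/m},\qquad|\varpi_\xi|\leq C(x)\jx^{2/m}.
\end{equation}

(ii) There is a class $\F_{comp}$ in which comparison holds for $-E_2[u]=a$. That is, if a viscosity subsolution in $\F_{comp}$ lies below a viscosity supersolution in $\F_{comp}$ on $\cD_T$, then it does so on $\cD$.

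(iii) The functions $u^*$ and $u_*$ belong to $\F_{comp}$.
\end{assumption}

\begin{remark}
These five assumptions are those of \cite[Theorem 3.1]{BCE}, except that (i) is weaker. There $\varpi$ must also be smooth in $x$, with bounds on its derivatives in $(w,s)$, and must vanish exactly at $\xi=0$. The proof there also invokes convexity of $\varpi$. We need none of these properties.
\end{remark}

\subsection{The Main Result}

\begin{thm}\label{thm:main}
Under Assumptions~\ref{as:V0}, \ref{as:f}, \ref{as:visc}, \ref{as:bound} and~\ref{as:corr}, equation \eqref{eq:second} has a unique viscosity solution $u\in\F_{comp}$, and for all $x\in\cD$,
\[
V^\e\big(x,h^0(x)\big)=V^0(x)-\e^{2m^*}u(x)+o(\e^{2m^*}).
\]
\end{thm}

The five assumptions are in force from now on.

\section{The Remainder Estimate}\label{s.remainder}

Fix $x_0\in\cD$ and freeze the corrector by setting $v=\varpi(x_0,\cdot)$. The error made by freezing is measured by
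\[
\omega(x)=\sup_{\xi}\ \jx^{-2}\,\big|E_1(x,\xi,v_\xi,v_{\xi\xi})-a(x_0)\big| .
\]
By \eqref{eq:growth}, each of the three terms of $E_1$ is $O(\jx^2)$. Their coefficients are continuous in $x$ and $\Phi$ is homogeneous, so \eqref{eq:first} gives $\omega(x)\to0$ as $x\to x_0$.

\begin{lemma}\label{lem:lower}
For large $|\xi|$ we have $v(\xi)\geq|\xi|^{1+2/m}/C$.
\end{lemma}

\begin{proof}
In \eqref{eq:first}, $Q$ grows quadratically and $v_{\xi\xi}$ more slowly. Hence $|v_\xi(\xi)|\geq|\xi|^{2/m}/C$ for large $|\xi|$. Given a large $\xi_0$, put $\varrho=|\xi_0|/2$ and consider $v(\xi)+v(\xi_0)|\xi-\xi_0|^2/\varrho^2$ on the ball $|\xi-\xi_0|\leq\varrho$. Since $v\geq0$, its boundary values are at least its value at the center. It therefore has an interior minimum, where $\varrho^{2/m}/C\leq|v_\xi|\leq2v(\xi_0)/\varrho$.
\end{proof}

Let $\phi\in\mathcal C^{1,2,2}(\cD)$. Let $\vartheta>0$ be different from $1$, and let $\varsigma\in\{+1,-1\}$ be the sign of $\vartheta-1$. Let $\Lambda\geq0$, with $\Lambda=0$ if $\varsigma=-1$. With $\xi=(h-h^0(x))/\delta$, our test functions are
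\begin{equation}\label{eq:test}
\varphi^\e(x,h)=\phi(x)+\vartheta\delta^2v(\xi)+\Lambda\big(\delta^{1+2/m}v(\xi)\big)^2,\qquad\psi^\e=V^0-\delta^2\varphi^\e .
\end{equation}
We also write $\beta=\vartheta+2\Lambda\delta^{4/m}v(\xi)$.

\begin{prop}\label{prop:remainder}
As $\e\downarrow0$, uniformly over solvent states $(x,h)$ with $x$ in a compact subset of $\cD$, we have $\psi^\e_w=V^0_w+O(\delta^2)$ and
\begin{equation}\label{eq:remainder}
\varsigma\Big(\delta^{-2}\cG^\e(\psi^\e)-E_2[\phi](x)-\beta a(x_0)\Big)\leq-|\beta-1|\,Q(x,\xi)+\beta\big(\omega(x)+o(1)\big)\jx^2 .
\end{equation}
\end{prop}

\begin{proof}
Solvency bounds $h$, so $\jx\leq C/\delta$. By \eqref{eq:growth}, $\vartheta\leq\beta\leq C\delta^{2/m-1}$ and $\delta|v_\xi|\leq C\delta^{1-2/m}$. The chain rule gives
\begin{align*}
\varphi^\e_h&=\delta\beta v_\xi,\qquad\qquad\varphi^\e_w=\phi_w-\delta\beta\,h^0_w\cdot v_\xi,\\
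\cL^h\varphi^\e&=\cL^h\phi-\delta\beta\,v_\xi\cdot\cL^hh^0+\tfrac\beta2\Tr(c^hv_{\xi\xi})+\Lambda\delta^{4/m}\,v_\xi\cdot c^hv_\xi .
\end{align*}
In particular $\varphi^\e_w$ is bounded, which is the first claim. By \eqref{eq:Q}, Taylor's formula for $\tilde U$ and the identity $\e=\delta^{3m-2}$,
\[
\delta^{-2}\cG^\e(\psi^\e)=Q(x,\xi)+\cL^h\varphi^\e+\tilde U'(V^0_w)\varphi^\e_w-\beta^m(\psi^\e_w)^{1-m}\Phi(s,v_\xi)+O(\delta^2).
\]
The terms containing $\delta\beta v_\xi$ or $\delta^{4/m}v_\xi\cdot c^hv_\xi$ are $o(1)\beta\jx^2$. Since $h$ is bounded, $|h-h^0|\leq C(\delta|\xi|)^{1-2/m}$. Replacing $h$ by $h^0$ in $\cL^h\phi$ and in $c^h$ therefore costs at most
\[
C\beta\,|h-h^0|\,\jx^{1+2/m}\leq C\beta\,\delta^{1-2/m}\jx^2 .
\]
Finally, $\beta^m(\psi^\e_w)^{1-m}$ equals $\beta(V^0_w)^{1-m}$ times $(\beta V^0_w/\psi^\e_w)^{m-1}$. For small $\e$, this last factor is at least $1$ if $\varsigma=1$ and at most $1$ if $\varsigma=-1$. As $\Phi\geq0$, we obtain
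\[
\varsigma\Big(\delta^{-2}\cG^\e(\psi^\e)-E_2[\phi]-(1-\beta)Q-\beta E_1(x,\xi,v_\xi,v_{\xi\xi})\Big)\leq o(1)\beta\jx^2 .
\]
The definition of $\omega$ and the identity $\varsigma(\beta-1)=|\beta-1|$ give \eqref{eq:remainder}.
\end{proof}

\section{Proof of the Main Theorem}\label{s.proof}

\subsection{The Subsolution and Supersolution Properties}

\begin{prop}\label{prop:visc}
On $\cD$, the function $u^*$ is a viscosity subsolution and $u_*$ is a viscosity supersolution of $-E_2[u]=a$.
\end{prop}

\begin{proof}
Let $(\varsigma,\bar u,\bar u^\e)$ stand for $(+1,u^*,u^{\e*})$ or for $(-1,u_*,u^\e_*)$. Suppose that $\varsigma(\bar u-\phi)$ has a local maximum, equal to zero, at $x_0\in\cD$. We must show that $\varsigma(E_2[\phi]+a)(x_0)\geq0$.

Fix $\vartheta>0$ such that $\vartheta-1$ has sign $\varsigma$, and fix $q>0$ such that $Q(x,\xi)\geq q|\xi|^2$ for $x$ near $x_0$. Choose $r_0$ so small that $\cN=\{x\in\cD:|x-x_0|\leq r_0\}$ is compact, and that on $\cN$ this bound on $Q$ holds, $\varsigma(\bar u-\phi)\leq0$, and
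\begin{equation}\label{eq:omega}
\omega\leq\tfrac q2\,|1-1/\vartheta| .
\end{equation}
Define the compact sets
\[
K_{+1}=\{(x,h):x\in\cN,\ |h-h^0(x)|\leq r_0\},\qquad K_{-1}=\{(x,h)\text{ solvent}:x\in\cN\}.
\]
After reducing $r_0$, the set $K_{+1}$ is strictly solvent, and $u^{\e*}\leq C$ on it for small $\e$ by Assumption~\ref{as:bound}. Since $u^\e_*\geq0$, in both cases $\varsigma\bar u^\e\leq C$ on $K_\varsigma$.

\emph{Step 1: contact points.} Replace $\phi$ by $\phi+\varsigma A|x-x_0|^4$ with $A$ large. This makes the maximum at $x_0$ strict and does not change $E_2[\phi](x_0)$. Define $\varphi^\e$ by \eqref{eq:test}, with $\Lambda=A$ if $\varsigma=1$. On $K_\varsigma$, \eqref{eq:growth} gives
\begin{equation}\label{eq:small}
0\leq\delta^2v(\xi)\leq C\delta^{1-2/m},\qquad\delta^{1+2/m}v(\xi)\leq C\big(\delta+|h-h^0(x)|\big)^{1+2/m}.
\end{equation}
Hence, for $A$ large and $\e$ small, $\varsigma(\bar u^\e-\varphi^\e)\leq-1$ at the points of $K_\varsigma$ with $|x-x_0|=r_0$. If $\varsigma=1$, the same holds at the points with $|h-h^0(x)|=r_0$, because there $\delta^{1+2/m}v(\xi)\geq r_0^{1+2/m}/C$ by Lemma~\ref{lem:lower}.

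On the other hand, take a sequence $\e\downarrow0$ and points tending to $(x_0,h^0(x_0))$ that realize the semilimit $\bar u(x_0)$. By \eqref{eq:small}, $\bar u^\e-\varphi^\e\to0$ at these points. Along this sequence, the upper semicontinuous function $\varsigma(\bar u^\e-\varphi^\e)$ thus has a maximum over $K_\varsigma$ of at least $-o(1)$. It is attained at a point $(x_\e,h_\e)$ off the boundary pieces just considered.

This point is a local maximum in $\cD\times\R^d$. For $\varsigma=-1$ we use here that $u^\e_*=+\infty$ at insolvent states. Assumption~\ref{as:visc} gives $\varsigma\cG^\e(\psi^\e)\geq0$ at $(x_\e,h_\e)$, and \eqref{eq:remainder} becomes
\begin{equation}\label{eq:contact}
|\beta_\e-1|\,Q(x_\e,\xi_\e)\leq\varsigma\big(E_2[\phi](x_\e)+\beta_\e a(x_0)\big)+\beta_\e\big(\omega(x_\e)+o(1)\big)\langle\xi_\e\rangle^2 .
\end{equation}

\emph{Step 2: the limit.} Divide \eqref{eq:contact} by $\beta_\e\geq\vartheta$. Since $|1-1/\beta_\e|\geq|1-1/\vartheta|$, the bound \eqref{eq:omega} shows that $\xi_\e$ is bounded. Therefore $\beta_\e\to\vartheta$, $h_\e-h^0(x_\e)\to0$ and $\varphi^\e(x_\e,h_\e)-\phi(x_\e)\to0$. By the definition of $\bar u$, any limit point $\bar x$ of $x_\e$ satisfies $\varsigma(\bar u-\phi)(\bar x)\geq0$. The maximum is strict, so $x_\e\to x_0$ and $\omega(x_\e)\to0$. As $Q\geq0$, the limit of \eqref{eq:contact} gives $\varsigma(E_2[\phi]+\vartheta a)(x_0)\geq0$. Let $\vartheta\to1$.
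\end{proof}

\subsection{The Terminal Condition}

\begin{remark}\label{rem:layer}
At maturity $u^\e=\delta^{-2}\big(U(w)-U(w-h\cdot s)\big)$, which tends to infinity for $h$ near $h^0$. So $u^\e$ is not uniformly bounded on any cylinder reaching $T$. We work instead up to time $T-\tau$, where $\tau:=\e^{1/m}$. We will use
\begin{equation}\label{eq:scales}
\e^\alpha=\delta^{3+\alpha}=\tau^{1+\alpha},\qquad\tau/\delta^2=\delta^{1-2/m}\to0 .
\end{equation}
\end{remark}

We need the dynamic programming principle in its measurable selection form \cite[Sections 2 and 3]{EKT}. It requires no continuity of the value function, and it allows constraints to be encoded by the reward $-\infty$.\footnote{The weak and strong formulations have the same value here. Indeed, $S$ is adapted to $B$ and the problem is concave, so conditioning a strategy on $B$ preserves solvency and does not lower utility.} It states that the sets $\{V^\e>b\}$, $b\in\R$, are analytic, and that
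\[
V^\e(x_0,h_0)=\sup_{(c,\theta)}\E\Big[\int_{t_0}^\rho U(c)\,dt+V^\e(X_\rho,H_\rho)\Big]
\]
for stopping times $\rho\in[t_0,T]$, which may depend on the strategy. Suppose that $(W,S)$ stays in a compact subset of $\R_{++}^{1+d}$ until $\rho$. Subtracting this identity from It\^o's formula for $V^0(X)$ and using \eqref{eq:Q}, we get
\begin{equation}\label{eq:dpp}
L^\e(x_0,h_0)=\inf_{(c,\theta)}\E\Big[\int_{t_0}^\rho\ell\,dt+L^\e(X_\rho,H_\rho)\Big],
\end{equation}
where the running loss is
\[
\ell=Q\big(X,H-h^0(X)\big)+\tilde U(V^0_w)+V^0_w\,\Gamma-U(c)\geq0 .
\]

Fix $(w^\circ,s^\circ)\in\R_{++}^{1+d}$ and set
\[
\eta(x,h)=r_0^2-|(w,s)-(w^\circ,s^\circ)|^2-|h-h^0(x)|^2,\qquad\cK=\{(x,h):T/2\leq t\leq T,\ \eta\geq0\}.
\]
We take $r_0<\frac12\min_is_i^\circ$ so small that $\cK$ is a compact set of strictly solvent states. Constants may now depend on $\cK$.

\begin{lemma}\label{lem:track}
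Let $(x_0,h_0)\in\cK$ with $\eta_0:=\eta(x_0,h_0)>0$, and let $t_0\leq t_1\leq T$. There is a strategy such that, if $\rho$ is the first time that $\eta(X,H)=\eta_0/2$, capped at $t_1$, then
\[
u^\e(x_0,h_0)\leq C\big(t_1-t_0+|h_0-h^0(x_0)|^2\big)+\E\big[u^\e(X_\rho,H_\rho)\big],\qquad\P(\rho<t_1)\leq C\,\frac{t_1-t_0}{\eta_0^2}.
\]
\end{lemma}

\begin{proof}
Put $Z=H-h^0(X)$, and use the feedback $\theta=-Z/\delta^2$, $c=c^0(X)$, which is locally Lipschitz in $(W,H)$. Until $\rho$, \eqref{eq:scales} gives
\[
\e^\alpha G(S,\theta)\leq C\delta^{1-\alpha}|Z|^{1+\alpha}\leq C(\delta^2+|Z|^2).
\]
Hence $\ell\leq C(\delta^2+|Z|^2)$, and $X$ has bounded drift and volatility. By It\^o's formula, $|Z|^2$ has drift at most $C-2|Z|^2/\delta^2$ and bounded volatility. Thus $\E\int_{t_0}^\rho|Z|^2dt\leq C\delta^2(t_1-t_0+|Z_{t_0}|^2)$, and \eqref{eq:dpp} gives the first inequality. The process $\eta(X,H)$ has drift at least $-C$ and bounded volatility, so Doob's inequality gives the second.
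\end{proof}

The next statement supplies the values of $u^\e$ at the stopping time. It is proved in the Appendix.

\begin{prop}\label{prop:bound}
There are $C,k>0$ such that, for small $\e$,
\begin{enumerate}
\item[(i)] $u^\e\leq C\tau/\delta^2$ on $\cK\cap\{t=T-\tau\}$;
\item[(ii)] $\eta^ku^\e\leq C$ on $\cK\cap\{t\leq T-\tau\}$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:term}
We have $u^*=u_*=0$ on $\cD_T$.
\end{prop}

\begin{proof}
Let $(x_0,h_0)\in\cK$ with $\eta_0\geq r_0^2/2$ and $t_0<T-\tau$. Apply Lemma~\ref{lem:track} with $t_1=T-\tau$. Use Proposition~\ref{prop:bound}(i) on $\{\rho=t_1\}$ and (ii) on $\{\rho<t_1\}$. This gives
\[
u^\e(x_0,h_0)\leq C\big(T-t_0+|h_0-h^0(x_0)|^2+\tau/\delta^2\big).
\]
By \eqref{eq:scales}, $0\leq u_*\leq u^*\leq C(T-t)$ near $(T,w^\circ,s^\circ)$. This point of $\cD_T$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
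Propositions~\ref{prop:visc} and~\ref{prop:term} and Assumption~\ref{as:corr} give $u^*\leq u_*$. Hence $u:=u^*=u_*$ is a viscosity solution of \eqref{eq:second} in $\F_{comp}$, and it is unique by comparison. Since $u^\e_*\leq u^\e\leq u^{\e*}$, we conclude that $u^\e(x,h^0(x))\to u(x)$.
\end{proof}

\section{Appendix}

This Appendix proves Proposition~\ref{prop:bound}. We first show that the initial position hardly matters, which gives (i). We then carry Assumption~\ref{as:bound} forward from time $0$ to most prices at later times, and use Lemma~\ref{lem:track} to reach all prices.

We use that the running loss controls the outflow. From $U(c)\leq\tilde U(V^0_w/2)+V^0_w\Gamma/2$ we get $\ell\geq V^0_w\Gamma/2+\tilde U(V^0_w)-\tilde U(V^0_w/2)$. By \eqref{eq:scaling}, for $S$ in a compact set and all $W>0$,
\begin{equation}\label{eq:outflow}
\Gamma\leq CW+CW^R\ell .
\end{equation}

\subsection{Changing the Initial Position}

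\begin{lemma}\label{lem:switch}
For small $\e$, all $(x_0,h_0)\in\cK$ with $t_0\leq T-\tau$, and all $\bar h_0$ such that $(x_0,\bar h_0)$ is solvent,
\[
L^\e(x_0,h_0)\leq C\tau+CL^{4\e}(x_0,\bar h_0).
\]
\end{lemma}

\begin{proof}
We treat a good strategy started from $\bar h_0$ as a fund, and move all wealth into this fund during a period of length $\tau$. Bars denote quantities of the fund, which trades under impact $4\e$.

Let $b=w_0-h_0\cdot s_0\geq1/C$ and $\tilde W=b+h_0\cdot S$. Let $\rho$ be the first time that $|\bar W-w_0|+|\tilde W-w_0|+|S-s_0|=r_1$, capped at $t_0+\tau$. Here $r_1>0$ depends only on $\cK$, and is so small that until $\rho$ the triple $(\bar W,\tilde W,S)$ stays in a compact subset of $\R_{++}^{2+d}$ and $\tilde W/\bar W\in[\frac12,2]$. By \eqref{eq:dpp} we may choose the fund so that
\[
\Xi:=\E\Big[\int_{t_0}^\rho\bar\ell\,dt+L^{4\e}(\bar X_\rho,\bar H_\rho)\Big]\leq L^{4\e}(x_0,\bar h_0)+\tau .
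\]
Apart from the outflow $\bar\Gamma$, the three processes have bounded drift and volatility. The inequalities of Markov and Doob and \eqref{eq:outflow} give
\begin{equation}\label{eq:early}
\P(\rho<t_0+\tau)\leq C\tau+C\,\E\int_{t_0}^\rho\bar\Gamma\,dt\leq C(\tau+\Xi).
\end{equation}

For a constant $A$ chosen below, define on $[t_0,\rho]$
\[
\nu_t=1-\frac{t-t_0}\tau,\qquad\kappa_t=\frac{1-A\tau}{\tau}\int_{t_0}^t\frac{\tilde W}{\bar W}\,dt',\qquad(W,H)=\kappa\,(\bar W,\bar H)+\nu\,(\tilde W,h_0).
\]
This state is solvent and starts at $(w_0,h_0)$. If $A\tau\leq\frac12$, then $\frac1{4\tau}\leq\dot\kappa\leq\frac2\tau$, and so $\lambda:=\kappa+\nu\in[\frac14,2]$. Differentiating, we find that $(W,H)$ satisfies \eqref{eq:W} with
\[
\theta=\kappa\bar\theta+\big(\dot\kappa\bar H-h_0/\tau\big),\qquad\Gamma=\kappa\bar\Gamma+A\tilde W+r(S)\nu b .
\]
By convexity and homogeneity, $G(S,\theta_1+\theta_2)\leq2^\alpha\big(G(S,\theta_1)+G(S,\theta_2)\big)$. With $\kappa\leq2$ and \eqref{eq:scales}, this gives
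\[
\e^\alpha G(S,\theta)\leq\kappa(4\e)^\alpha G(S,\bar\theta)+C\e^\alpha\tau^{-1-\alpha}\leq\kappa\bar\Gamma+C,
\]
where $C$ does not depend on $A$. We can thus fix $A$ so that the consumption $c=\Gamma-\e^\alpha G(S,\theta)$ is at least $1$. Then $\ell\leq C+C\Gamma\leq C+C\bar\ell$ by \eqref{eq:outflow}.

At time $\rho$, the pair $(W,H)$ is a convex combination of $\lambda(\bar W,\bar H)$ and $\lambda(\tilde W,h_0)$. By Lemma~\ref{lem:basic}, $L^\e$ is at most $CL^{4\e}(\bar X_\rho,\bar H_\rho)$ at the first point and at most $C$ at the second. The second point has weight zero if $\rho=t_0+\tau$. Since $V^\e$ is concave and $V^0$ is locally bounded,
\[
L^\e(X_\rho,H_\rho)\leq CL^{4\e}(\bar X_\rho,\bar H_\rho)+C\,\mathbf 1_{\{\rho<t_0+\tau\}} .
\]
Now \eqref{eq:dpp} and \eqref{eq:early} give $L^\e(x_0,h_0)\leq C(\tau+\Xi)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}(i)]
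By Lemma~\ref{lem:switch} with $\bar h_0=0$, it suffices to show that $L^{4\e}(T-\tau,w,s,0)\leq C\tau$. Take $\theta=0$ and $c=1$ until $T$, or until $(W,S)$ leaves a small ball around $(w,s)$. The running loss is bounded, and the loss at $T$ is zero because no shares are held. An earlier exit has probability at most $C\tau$ and bounded loss. Apply \eqref{eq:dpp}.
\end{proof}

\subsection{Local Boundedness up to Maturity}

Let $\cB$ be the closed ball of radius $r_0$ and $\cB'$ the open ball of radius $2r_0$, both centered at $s^\circ$. On $\cB'$ the diffusion matrix of $S$ is Lipschitz and uniformly elliptic, and the drift is bounded. So $\cL^s$ can be written in divergence form with bounded coefficients, and Aronson's bounds \cite{Ar} apply. They state that $S$, killed on leaving $\cB'$, has a transition density $g$ with
\begin{equation}\label{eq:aronson}
g(\Delta,s,s')\leq C\Delta^{-d/2}\ \text{ for }0<\Delta\leq T,\qquad g(\Delta,s,s')\geq1/C\ \text{ for }\Delta\in[T/2,T],\ s,s'\in\cB .
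\end{equation}

\begin{lemma}\label{lem:measure}
Let $p=1/(R+4)$. For small $\e$, all $t_1\in[T/2,T-\tau]$ and all $N>0$, there is a Borel set $F\subset\cB$ of Lebesgue measure at most $CN^{-p}$ such that $u^\e\leq N$ on $\cK\cap\{t=t_1,\ s\notin F\}$.
\end{lemma}

\begin{proof}
Since $u^\e\leq C\delta^{-2}$ on $\cK$, we may assume that $N\leq C\delta^{-2}$. We may also assume that $N$ is large, since otherwise $F=\cB$ will do. Put $M=N^p$ and $\bar\e=M^2\e$. Then $\bar\e\leq C\e/\delta\to0$, and $\bar\e^{\,2m^*}\leq M\delta^2$ because $4m^*<1$.

Start at $x_0=(0,1,s^\circ)$ with $h^0(x_0)$ shares, under impact $\bar\e$. Let $\rho$ be the first time that $S$ leaves $\cB'$ or $W$ leaves $(1/M,M)$, capped at $t_1$. By Assumption~\ref{as:bound} and \eqref{eq:dpp}, some strategy satisfies
\begin{equation}\label{eq:good}
\E\Big[\int_0^\rho\ell\,dt+L^{\bar\e}(X_\rho,H_\rho)\Big]\leq CM\delta^2 .
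\end{equation}
By solvency and \eqref{eq:outflow}, the process $Y=W+1/W$ has drift at most $CY+\Gamma/W^2\leq CY+CM^{R+2}\ell$. Gronwall's lemma gives $\E[Y_\rho]\leq C(1+M^{R+3}\delta^2)\leq C$. By Markov's inequality and \eqref{eq:good}, outside an event of probability at most $C/M$ we have
\[
W_\rho\in(1/M,M)\qquad\text{and}\qquad L^{\bar\e}(X_\rho,H_\rho)<M^2\delta^2 .
\]

Call $s\in\cB$ \emph{good} if $L^{\bar\e}(t_1,\bar w,s,\bar h)<M^2\delta^2$ for some $\bar w\in(1/M,M)$ and some $\bar h$. The set of good points is analytic, hence Lebesgue measurable. We have just shown that, with probability at most $C/M$, the price stays in $\cB'$ until $t_1$ and ends at a point of $\cB$ that is not good. By the lower bound in \eqref{eq:aronson}, those points lie in a Borel set $F$ of measure at most $C/M$.

Now let $(t_1,w,s,h)\in\cK$ with $s$ good, and put $\kappa=w/\bar w$. Then $1/(CM)\leq\kappa\leq CM$, so $4\kappa\e\leq\bar\e$ for large $M$. Lemma~\ref{lem:basic} gives
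\[
L^{4\e}(t_1,w,s,\kappa\bar h)=\kappa^{1-R}L^{4\kappa\e}(t_1,\bar w,s,\bar h)\leq CM^{R+3}\delta^2 .
\]
By Lemma~\ref{lem:switch}, $u^\e(t_1,w,s,h)\leq CM^{R+3}$. For large $M$ this is at most $M^{R+4}=N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}(ii)]
Let $k=d/p$, and let $\Theta$ be the supremum of $\eta^ku^\e$ over $\cK\cap\{t\leq T-\tau\}$. It is finite for each $\e$, and we may assume that it is positive. Choose $(x_0,h_0)$ in this set such that $N:=u^\e(x_0,h_0)$ satisfies $\eta_0^kN\geq\Theta/2$. Apply Lemma~\ref{lem:track} with
\[
t_1=\min\{t_0+\gamma\eta_0^2,\ T-\tau\},
\]
where $\gamma\in(0,1)$ is chosen below. Since $\eta\geq\eta_0/2$ at time $\rho$, we always have
\[
u^\e(X_\rho,H_\rho)\leq(2/\eta_0)^k\,\Theta\leq2^{k+1}N .
\]
The event $\{\rho<t_1\}$ has probability at most $C\gamma$. On $\{\rho=t_1\}$ there are two cases. If $t_1=T-\tau$, then $u^\e(X_\rho,H_\rho)\leq C$ by part (i). Otherwise $t_1-t_0=\gamma\eta_0^2$, and we apply Lemma~\ref{lem:measure} at level $N/2$. It gives $u^\e(X_\rho,H_\rho)\leq N/2$ unless $S_{t_1}\in F$. By the upper bound in \eqref{eq:aronson},
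\[
\P(\rho=t_1,\ S_{t_1}\in F)\leq C(\gamma\eta_0^2)^{-d/2}N^{-p}=C\gamma^{-d/2}(\eta_0^kN)^{-p}\leq C\gamma^{-d/2}\Theta^{-p}.
\]
In both cases Lemma~\ref{lem:track} yields
\[
N\leq C+\tfrac12N+C\big(\gamma+\gamma^{-d/2}\Theta^{-p}\big)N,
\]
with $C$ independent of $\gamma$ and $\e$. Fix $\gamma$ with $C\gamma\leq\frac18$. If $C\gamma^{-d/2}\Theta^{-p}>\frac18$, then $\Theta$ is bounded by a constant. If not, then $N\leq4C$, and $\Theta\leq2r_0^{2k}N$ is again bounded by a constant.
\end{proof}

\end{document}
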